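# The sharp condition for convergence of the Cancès–Gaudeul scheme for degenerate cross-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès and Gaudeul proved that their finite volume scheme for the size-exclusion cross-diffusion system converges when all exchange coefficients are positive. They suggested that the optimal hypothesis is that the zero coefficients form a cluster graph. We show that, for a nonzero coefficient matrix, the sharp hypothesis is weaker: the graph of zero coefficients must be disconnected. Under this hypothesis all concentrations converge strongly, along a subsequence, to an almost everywhere positive weak solution, and equilibrium is approached at a mesh-independent exponential rate. Without it, the scheme can converge to a function that does not solve the system. The main tool is a new logarithmic estimate. We also prove a first-order error estimate for smooth positive solutions.

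## 1. Introduction

### 1.1 The system and the scheme

Let $\Omega\subset\mathbb R^d$ be a bounded connected polyhedral Lipschitz domain, $Q_T=(0,T)\times\Omega$, and $\mathcal A=\{u\in[0,1]^N:\sum_iu_i=1\}$ with $N\ge2$. Let $A=(a_{ij})$ be symmetric with $a_{ij}\ge0$. Its diagonal plays no role, and we set $a_{ii}=0$. We study

$$\partial_tu_i=\operatorname{div}J_i,\qquad J_i=\sum_ja_{ij}(u_j\nabla u_i-u_i\nabla u_j),\tag{1}$$

with no-flux boundary conditions and initial datum $u^{\rm in}\in L^\infty(\Omega;\mathcal A)$. As in [CG], every species is present: the mean value $M_i$ of $u_i^{\rm in}$ is positive.

We use the admissible two-point meshes of [CG]. The cells $K$ are convex polyhedra with measure $m_K$, centre $x_K\in K$ and diameter at most $h$. An interior face $\sigma=K|L$ has measure $m_\sigma$ and is orthogonal to $x_L-x_K=d_\sigma n_\sigma$, where $|n_\sigma|=1$. Put $\tau_\sigma=m_\sigma/d_\sigma$. The meshes are *regular*: both centres lie at distance at least $c_*d_\sigma$ from the hyperplane of $\sigma$, for a fixed $c_*>0$. The time steps $\Delta t_n=t_n-t_{n-1}$ partition $(0,T)$ and have maximum $\Delta t$. Sums over $\sigma$ always run over interior faces.

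On $\sigma=K|L$ write $Df=f_L-f_K$ and $\bar f=(f_K+f_L)/2$. Let $\Lambda(a,b)=\int_0^1a^rb^{1-r}\,dr$ be the logarithmic mean, and set

$$\hat u_j=\Lambda(u_{j,K},u_{j,L}),\qquad \varepsilon=1-\sum_j\hat u_j,\qquad Y_{ij}=\hat u_jDu_i-\hat u_iDu_j .$$

Fix $a^\star>0$ with $a^\star\ge\min_{i\ne j}a_{ij}$. The scheme of [CG] starts from the cell averages $u_K^0$ of $u^{\rm in}$. Using $\sum_jDu_j=0$, it reads

$$m_K(u_{i,K}^n-u_{i,K}^{n-1})=\Delta t_n\sum_{\sigma=K|L}\tau_\sigma G_i(u_K^n,u_L^n),\qquad G_i=a^\star\varepsilon Du_i+\sum_ja_{ij}Y_{ij}.\tag{2}$$

It is proved in [CG] that, for every such $A$, (2) has a solution with $u_K^n\in\mathcal A$ and $u^n_{i,K}>0$ for $n\ge1$, and that the means $M_i$ are conserved. A *discrete solution* is any such solution. We identify it with the function equal to $u_K^n$ on $(t_{n-1},t_n]\times K$.

The *zero graph* $Z$ has vertices $1,\dots,N$, with an edge between $i\ne j$ when $a_{ij}=0$. Its complement is the *interaction graph*.

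### 1.2 Previous results

**Convergence.** The main theorem of [CG] gives subsequential strong convergence to a weak solution when $Z$ has no edges. Jüngel and Zurek [JZ] extended the method to a class of systems with coercive entropy dissipation. In [CG, §4] it is suggested that the optimal assumption is that $Z$ is a cluster graph, that is, a disjoint union of complete graphs.

For ion transport, where species exchange only with a solvent, convergence of other schemes was proved in [CCGJ, CHM]. These works include an electric drift, which we do not consider. In [CHM] the non-solvent concentrations converge only weakly-$*$.

**Existence.** The most general degenerate existence theorem that I know is due to Hopf and Burger [HB], following [BDPS, ZJ]. It assumes that one species interacts with all others, so that $Z$ has an isolated vertex. Its solutions are generalised ones, because the available estimates do not always determine all the flux terms.

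**Long-time behaviour.** For degenerate coefficients, convergence to equilibrium without a rate is proved in [HB, CJLL], and on a fixed mesh in [CHM]. An exponential rate was stated in [ZJ], but [HB] points out a gap in that argument.

**Error estimates.** These were left open in [CG], where a relative entropy approach was suggested. Weak–strong uniqueness is known for positive coefficients [HB, GHJ]. For related models there are a posteriori finite volume estimates [BG] and a priori finite element estimates [FE].

### 1.3 New results

Write $L^2H^1=L^2(0,T;H^1(\Omega))$. For degenerate $A$ the entropy does not control $u$ in this space. We use a demanding notion of solution for the positive result and a permissive one for the negative result.

**Definition.** A function $u\in L^\infty(Q_T;\mathcal A)$ is a *pointwise-flux solution* if $u(t,\cdot)$ is approximately differentiable a.e. for a.e. $t$, the fluxes $J_i$ in (1), computed with approximate gradients, are integrable, and

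$$\iint_{Q_T}u_i\partial_t\varphi+\int_\Omega u_i^{\rm in}\varphi(0)=\iint_{Q_T}J_i\cdot\nabla\varphi\qquad\forall\varphi\in C_c^\infty([0,T)\times\mathbb R^d).\tag{3}$$

It is a *weak solution* if, in addition:

- $u_j\nabla u_i-u_i\nabla u_j\in L^2(Q_T)$ whenever $a_{ij}>0$;
- there are functions $0\le\chi_k\le1$ with $\chi_k\to1$ in $L^2H^1$ and $\chi_ku\in L^2H^1$.

The last condition says that $u$ has Sobolev regularity up to a set of zero capacity. If all off-diagonal coefficients are positive, then $\nabla u_i=\sum_j(u_j\nabla u_i-u_i\nabla u_j)\in L^2$, so $\chi_ku\to u$ in $L^2H^1$. In that case our weak solutions are exactly those of [CG].

The graph $Z$ is disconnected if and only if there is a partition into nonempty sets

$$\{1,\dots,N\}=V_1\sqcup V_2\quad\text{with}\quad a_0:=\min_{i\in V_1,\,j\in V_2}a_{ij}>0.\tag{H}$$

In this case put $\rho_k=\sum_{i\in V_k}u_i$. Let $s_i=\rho_2$ for $i\in V_1$ and $s_i=\rho_1$ for $i\in V_2$.

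**Theorem 1 (convergence).** *Assume that $Z$ is disconnected.*

*(a) Let $u_m$ be discrete solutions on regular meshes with $h,\Delta t\to0$. A subsequence converges strongly in $L^q(Q_T)^N$, for all $q<\infty$, to a weak solution $u$. For every $i$ we have $u_i>0$ a.e., and $s_i,\ s_iu_i\in L^2H^1$.*

*(b) There is $\gamma>0$, depending only on $\Omega,A,a^\star,M,c_*$, such that every discrete solution satisfies*

$$\|u^n-M\|_{L^2(\Omega)}^2\le2|\Omega|\log N\prod_{k=1}^n(1+\gamma\Delta t_k)^{-1}.$$

*Consequently the limit satisfies $\|u(t)-M\|^2_{L^2(\Omega)}\le2|\Omega|(\log N)e^{-\gamma t}$ for a.e. $t$.*

This covers every cluster graph with $A\neq0$, and every matrix treated in [HB]. It also covers matrices in neither class, for instance when $Z$ is the disjoint union of an edge and a path on three vertices.

**Theorem 2 (sharpness).** *Assume that $A\ne0$ and that $Z$ is connected. There are an interval $\Omega$, a datum with all $M_i>0$, and regular discretisations with $h,\Delta t\to0$, whose discrete solutions converge in $L^2(Q_T)$ to a function that is not even a pointwise-flux solution. This limit is stationary and nonconstant.*

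Note that $Z$ is a cluster graph exactly when every nonzero principal submatrix of $A$ satisfies (H). So the condition suggested in [CG] is the hereditary version of the sharp one.

**Theorem 3 (error estimate).** *Assume only that the interaction graph is connected, which (H) implies. Let $v$ be a classical solution of (1) with datum $u^{\rm in}$ and no-flux boundary conditions. Suppose that $v$ is the restriction of a $C^2$ function on $\mathbb R^{1+d}$ and that $v_i\ge\mu>0$ for all $i$. There are $C,\Delta t_*>0$, depending on the mesh only through $c_*$, such that every discrete solution with $\Delta t\le\Delta t_*$ satisfies*

$$\max_n\|u^n-v(t_n)\|_{L^2(\Omega)}\le C(h+\Delta t).$$

**The main idea.** Let $\alpha=\sum_ja_{ij}u_j$ and $w=u_i/\alpha$. Then $J_i=\alpha^2\nabla w$. Also $\partial_t\alpha=\operatorname{div}J_\alpha$, and the entropy bounds $J_\alpha$ in $L^2$. Formally,

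$$\frac d{dt}\int\alpha\log w=\int\alpha^2|\nabla\log w|^2-\int J_\alpha\cdot\nabla\log w .$$

This is an estimate in the spirit of Moser's logarithmic lemma [Mos], and the uncontrolled gradient $\nabla\alpha$ does not appear in it. We prove a localised discrete version and use it to show that the limit avoids the states at which the system degenerates.

## 2. Consequences of the entropy inequality

The constants $c,C>0$ never depend on the discretisation. For a quantity $g$ defined on faces and time steps, set

$$\langle g\rangle=\sum_n\Delta t_n\sum_\sigma\tau_\sigma g^n_\sigma,\qquad [g]=\sum_n\Delta t_n\sum_\sigma m_\sigma|g^n_\sigma|.$$

Since $\sum_\sigma m_\sigma d_\sigma\le d|\Omega|$, Cauchy–Schwarz gives $[g]\le C\langle g^2\rangle^{1/2}$. For a cellwise constant $f$, the quantity $[Df]$ is the time integral of its total variation in $\Omega$.

The mean $\Lambda$ is increasing, concave and 1-homogeneous, and lies between the geometric and arithmetic means. Also $Du_i=\hat u_iD\log u_i$. Hence $\varepsilon=\sum_j(\bar u_j-\hat u_j)$ is a sum of nonnegative terms, and $\varepsilon\le\min(1,C|Du|)$. The entropy production on a face is

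$$P:=\sum_iG_iD\log u_i=a^\star\varepsilon\sum_i\frac{|Du_i|^2}{\hat u_i}+\sum_{i<j}a_{ij}\frac{Y_{ij}^2}{\hat u_i\hat u_j}.\tag{4}$$

Let $E(u)=\int_\Omega\sum_iu_i\log u_i\in[-|\Omega|\log N,0]$. Test (2) with $\log u^n$ and use $(r\log r)''\ge1$ on $(0,1]$. This gives

$$E(u^n)+\tfrac12\|u^n-u^{n-1}\|_{L^2}^2+\Delta t_n\sum_\sigma\tau_\sigma P^n_\sigma\le E(u^{n-1}).\tag{5}$$

Therefore

$$\langle P\rangle+\sum_n\|u^n-u^{n-1}\|^2_{L^2}\le C,\qquad [P^{2/3}]\le\langle P\rangle^{2/3}\Big(T\sum_\sigma m_\sigma d_\sigma^2\Big)^{1/3}\le Ch^{1/3}.\tag{6}$$

Define

$$X_{ij}=u_{j,K}u_{i,L}-u_{i,K}u_{j,L}=\bar u_jDu_i-\bar u_iDu_j=u_{j,K}Du_i-u_{i,K}Du_j.$$

**Lemma 4.** *For every $A$, on every face,*

$$\varepsilon|Du|\le C\min(P^{1/2},P^{2/3}),\qquad |G|\le C\min(1,\sqrt P),\qquad\Big|G_i-\sum_ja_{ij}X_{ij}\Big|\le CP^{2/3},\tag{7}$$

$$|Y_{ij}|\le C(\hat u_i\hat u_jP)^{1/2}\quad\text{and}\quad|X_{ij}|\le C\sqrt P\qquad\text{if }a_{ij}>0.\tag{8}$$

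*Under (H), with $p=\rho_1\rho_2$, we also have*

$$|Ds_i|+|D(s_iu_i)|+\max(p_K,p_L)|Du|+|D(pu)|\le C\sqrt P.\tag{9}$$

*Proof.* By (4), $\varepsilon|Du|^2\le CP$. Together with $\varepsilon\le\min(1,C|Du|)$, this gives the first bound in (7). The bound on $Y_{ij}$ is immediate from (4). The rest of (7) and (8) follows from the definition of $G$ and from $|X_{ij}-Y_{ij}|\le2\varepsilon|Du|$.

Under (H), $\sum_{i\in V_1,j\in V_2}X_{ij}=D\rho_1$, which bounds $Ds_i$. Summing $X_{ij}$ over $j$ in the group not containing $i$ gives $s_{i,K}Du_i-u_{i,K}Ds_i$. Thus $s_{i,K}|Du_i|\le C\sqrt P$, and the same holds with $L$ in place of $K$. Since $p\le s_i$, (9) follows. ∎

## 3. The logarithmic estimate

Assume (H), and let $a_1=\max a_{ij}$. Put $\alpha_i=\sum_ja_{ij}u_j$, so that $a_0s_i\le\alpha_i\le a_1$. Put $w_i=u_i/\alpha_i$.

**Proposition 5.** *For $0<\kappa\le1/2$ there is $C_\kappa$ such that, for all $i$ and all $0<\delta\le1/4$,*

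$$\Big\langle \mathbf 1_{\{s_{i,K}\ge\kappa,\ s_{i,L}\ge\kappa\}}\,|D\log(w_i+\delta)|^2\Big\rangle\le C_\kappa\log(1/\delta).$$

*Proof.* We drop the index $i$ from $s,\alpha,w$, and put $\lambda=\log(1/\delta)>1$ and $\ell=\log(w+\delta)$. Constants may depend on $\kappa$ but not on $\delta$. On $\{s\ge\kappa/3\}$ we have $c\le\alpha\le C$ and $|\ell|\le C\lambda$.

Choose a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,2\kappa/3]$ and $\zeta=1$ on $[\kappa,\infty)$. Set $z=\zeta(s)$ and

$$\Phi=-z^2\alpha\ell,$$

extended by zero where $z=0$. This function is smooth on $\mathcal A$, and $|\Phi|\le C\lambda$.

**Step 1: semiconvexity.** Along a segment in $\mathcal A$, the quantities $s$, $\alpha$ and $u_i=\alpha w$ are affine. With primes denoting derivatives along the segment, $\alpha w''+2\alpha'w'=0$. Hence $(\alpha\ell)''=-\alpha(\ell')^2$, and by Young's inequality

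$$\Phi''=z^2\alpha(\ell')^2-4zz'(\alpha\ell'+\alpha'\ell)-(z^2)''\alpha\ell\ge-C\lambda|u'|^2.$$

Put $W=G\cdot D(\nabla_u\Phi)$. Testing (2) with $\nabla_u\Phi(u^n)$ and applying Taylor's formula gives

$$\Delta t_n\sum_\sigma\tau_\sigma W_\sigma^n\le\int_\Omega\Phi(u^{n-1})-\int_\Omega\Phi(u^n)+C\lambda\|u^n-u^{n-1}\|_{L^2}^2.$$

By (6), $\langle W\rangle\le C\lambda$. It therefore suffices to prove that, on each face,

$$W\ge c\min(z_K,z_L)^2|D\ell|^2-C\lambda P.\tag{10}$$

Both sides are symmetric in $K$ and $L$.

**Step 2: formulas for $W$ and $G_i$.** As a function of the three variables $(u_i,\alpha,s)$, $\Phi$ has partial derivatives

$$\Phi_1=-\frac{z^2}{w+\delta},\qquad\Phi_2=-z^2\Big(\ell-\frac w{w+\delta}\Big),\qquad\Phi_3=-(\zeta^2)'(s)\,\alpha\ell .$$

Since $\alpha$ and $s$ are linear in $u$,

$$W\ge G_iD\Phi_1-C|G|\,(|D\Phi_2|+|D\Phi_3|).\tag{11}$$

Moreover,

$$G_i=\beta Du_i-\hat u_iD\alpha=\hat u_i(\beta D\log u_i-D\alpha),\qquad\beta=a^\star\varepsilon+\sum_ja_{ij}\hat u_j.\tag{12}$$

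Because $\varepsilon$ is the sum of the nonnegative terms $\bar u_j-\hat u_j$, we have $\min(a^\star,a_0)\,\bar s\le\beta\le C$.

**Step 3: faces with $\min(s_K,s_L)<\kappa/3$.** Say $s_K<\kappa/3$. Then $\Phi_1,\Phi_2,\Phi_3$ vanish at $K$. If $s_L\le2\kappa/3$, then $W=0$ and (10) holds.

Otherwise $\beta\ge c$, and $P\ge c$ by (9). If $G_i>0$, then (12) gives $u_{i,K}\le Cu_{i,L}$, and hence $G_i\le Cu_{i,L}\le Cw_L$. So, whatever the sign of $G_i$,

$$G_iD\Phi_1=-\frac{z_L^2G_i}{w_L+\delta}\ge-C.$$

By (11), $W\ge-C\lambda\ge-C\lambda P$, which is (10).

**Step 4: faces with $s_K,s_L\ge\kappa/3$.** Label the cells so that $Dw\ge0$. Concavity and homogeneity of $\Lambda$ give

$$\sum_ja_{ij}\hat u_j\le\Lambda(\alpha_K,\alpha_L)\le\bar\alpha\le\sum_ja_{ij}\hat u_j+a_1\varepsilon .$$

Therefore the remainder

$$R:=\beta D\log\alpha-D\alpha=\big(\beta-\Lambda(\alpha_K,\alpha_L)\big)D\log\alpha$$

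satisfies $|R|\le C\varepsilon|Du|\le C\min(1,\sqrt P)$.

Let $\hat w=\Lambda(w_K,w_L)$. By monotonicity and homogeneity, $\hat u_i=\nu\hat w$ with $\nu$ between $\alpha_K$ and $\alpha_L$. So (12) becomes $G_i=\nu\hat w(\beta D\log w+R)$. It follows that

$$|G_i|\le C(Dw+w_L|R|),\qquad G_i\ge c\,Dw-Cw_K|R|.\tag{13}$$

To check the lower bound, note that $\beta D\log w\ge2|R|$ implies $G_i\ge\nu\beta Dw/2$. In the opposite case $D\log w\le C$, and so $\hat w\le Cw_K$.

Next,

$$D\Phi_1=\frac{z_K^2\,Dw}{(w_K+\delta)(w_L+\delta)}-\frac{D(z^2)}{w_L+\delta}.$$

The inequalities $\sqrt{ab}\le\Lambda(a,b)\le\max(a,b)$ give

$$\frac{(Dw)^2}{(w_K+\delta)(w_L+\delta)}\ge(D\ell)^2,\qquad 0\le\frac{Dw}{w_L+\delta}\le\min(1,D\ell).$$

Also $|D(z^2)|\le2z_K|Dz|+|Dz|^2$, and $|Dz|\le\min(1,C\sqrt P)$ by (9). Using (13), we obtain

$$\begin{aligned}G_iD\Phi_1&\ge cz_K^2(D\ell)^2-Cz_K^2|R|D\ell-C\big(\min(1,D\ell)+|R|\big)|D(z^2)|\\&\ge cz_K^2(D\ell)^2-Cz_KD\ell\,\sqrt P-CP.\end{aligned}$$

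As a function of $\ell$, the quantity $\ell-w/(w+\delta)$ has derivative in $[0,1]$. The discrete product rule therefore gives

$$|D\Phi_2|+|D\Phi_3|\le Cz_KD\ell+C\lambda|Ds|+C\lambda|\zeta'(s_K)|\,|Du|.$$

If $\zeta'(s_K)\ne0$, then $2\kappa/3\le s_K\le1/2$, so $p_K\ge\kappa/3$. By (9), the last two terms are thus at most $C\lambda\sqrt P$. Now (11) and (7) yield

$$W\ge cz_K^2(D\ell)^2-Cz_KD\ell\,\sqrt P-C\lambda P,$$

and Young's inequality proves (10). ∎

## 4. Absence of vacuum

**Proposition 6.** *Under (H), along any sequence of discrete solutions with $h\to0$, for every $i$,*

$$\lim_{\eta\to0}\ \limsup_{m\to\infty}\ \big|\{(t,x)\in Q_T:u_{i,m}\le\eta\}\big|=0.$$

*Proof.* Write $\lambda_\delta=\log(1/\delta)$. We only consider $\delta\le1/4$ with $Na_1\delta^{1/4}\le\frac14\min_jM_j$. Define

$$\theta_{j,\delta}=\Theta\big(-\log(w_j+\delta)/\lambda_\delta\big),\qquad\Theta(r)=\min\{1,(4r-1)_+\}.$$

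Since $2\delta\le\delta^{1/2}$,

$$\theta_{j,\delta}=1\ \text{ if }u_j\le a_0s_j\delta,\qquad\theta_{j,\delta}=0\ \text{ if }u_j\ge a_1\delta^{1/4}.\tag{14}$$

By Proposition 5,

$$\big\langle\mathbf 1_{\{s_{j,K}\ge\kappa,\ s_{j,L}\ge\kappa\}}|D\theta_{j,\delta}|^2\big\rangle\le C_\kappa/\lambda_\delta.\tag{15}$$

At each time, $\theta_{j,\delta}$ vanishes on $\{u_j\ge M_j/2\}$. By mass conservation this set has measure at least $M_j|\Omega|/2$. The Poincaré inequality in $BV(\Omega)$ then gives, with $C$ independent of $\delta$,

$$\|f\|_{L^1(Q_T)}\le C[Df]\quad\text{for every discrete function }f\text{ with }0\le f\le\theta_{j,\delta}.\tag{16}$$

Call a face a *$\kappa$-jump* at a given time step if $|D\rho_1|\ge\kappa$. By (6), (9) and $d_\sigma\le2h$,

$$\langle\mathbf 1_{\kappa\text{-jump}}\rangle\le C_\kappa,\qquad[\mathbf 1_{\kappa\text{-jump}}]\le C_\kappa h.\tag{17}$$

By symmetry we may assume $i\in V_1$. We first treat the set where the opposite group is scarce. Put

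$$f_\delta=\prod_{j\in V_2}\theta_{j,\delta}.$$

By (14), $f_\delta=1$ if $\rho_2\le a_0\delta/2$, and $f_\delta=0$ if $\rho_2\ge1/4$. So a face with $Df_\delta\ne0$ is either a $\frac14$-jump or has $\rho_1\ge1/2$ on both sides. By (15) and (17),

$$\big\langle\mathbf 1_{\text{not a }\frac14\text{-jump}}|Df_\delta|^2\big\rangle\le C/\lambda_\delta,\qquad[Df_\delta]\le C(\lambda_\delta^{-1/2}+h).\tag{18}$$

Now let $\kappa=a_0\delta/4$, let $\delta'\le\delta$, and put $g=(1-f_\delta)\theta_{i,\delta'}$. Then $g=0$ where $s_i=\rho_2\le2\kappa$. So a face with $Dg\ne0$ is either a $\kappa$-jump or has $s_i\ge\kappa$ on both sides. Hence

$$[Dg]\le[Df_\delta]+C_\delta(\lambda_{\delta'}^{-1/2}+h).$$

If $u_i\le2a_0\kappa\delta'$, then $f_\delta=1$ or $\theta_{i,\delta'}=1$. In either case $f_\delta+g=1$. Applying (16) to $f_\delta$ and to $g$ gives

$$|\{u_i\le2a_0\kappa\delta'\}|\le C\lambda_\delta^{-1/2}+C_\delta(\lambda_{\delta'}^{-1/2}+h).$$

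Let $h\to0$, then $\delta'\to0$, and then $\delta\to0$. ∎

## 5. Proof of Theorem 1

### 5.1 Facts valid for every $A$

The diamond of $\sigma=K|L$ is the union of the two cones with base $\sigma$ and apexes $x_K$ and $x_L$. Its measure is $m_\sigma d_\sigma/d$. Let $g$ be a face quantity that changes sign when $K$ and $L$ are exchanged. Define $\mathcal Rg=d\,g\,n_\sigma/d_\sigma$ on each diamond, and $\mathcal Rg=0$ elsewhere. Then

$$\|\mathcal Rg\|_{L^2(Q_T)}^2=d\langle g^2\rangle,\qquad\|\mathcal Rg\|_{L^1(Q_T)}=[g].$$

We use two standard facts about discrete functions $f_m$ with $\langle|Df_m|^2\rangle\le C$.

**(R1)** If $f_m\rightharpoonup f$ in $L^2$, then $f\in L^2H^1$ and $\mathcal RDf_m\rightharpoonup\nabla f$ in $L^2$. Indeed, the distributional gradient of $f_m$ places the mass $m_\sigma Df_m\,n_\sigma$ on $\sigma$, while $\mathcal RDf_m$ spreads the same mass over the diamond. Against a smooth test field they differ by $O(h)[Df_m]$.

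**(R2)** If $f_m\to f$ in $L^2$, then the functions equal to $f_{m,K}$, or to $f_{m,L}$, on each diamond, and to $f_m$ elsewhere, also converge to $f$ in $L^2$. They differ from $f_m$ by $O(h)$ in $L^2$.

By (6) and (7), along a subsequence $u_m\rightharpoonup u$ weakly-$*$ in $L^\infty$, with $u\in\mathcal A$ a.e., and $\mathcal RG_i\rightharpoonup\tilde J_i$ in $L^2$. Test (2) with $\varphi(t_{n-1},x_K)$ and sum by parts. On a diamond, $D\varphi/d_\sigma=\nabla\varphi\cdot n_\sigma+O(h+\Delta t)$. Therefore

$$\text{(3) holds with }\tilde J_i\text{ in place of }J_i.\tag{19}$$

We also need a compensated compactness statement, proved by the usual mollification argument (compare [Mou]). If the discrete functions $g_m$ satisfy $|g_m|\le C$ and $[Dg_m]\le C$, then

$$\iint_{Q_T}(u_{i,m}-u_i)g_m\to0.\tag{20}$$

To prove this, note that for smooth $\varphi(x)$, (2) and $\langle|G|^2\rangle\le C$ give

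$$\Big|\int_\Omega\big(u_{i,m}(t)-u_{i,m}(t')\big)\varphi\Big|\le C_\varphi\big((|t-t'|+\Delta t)^{1/2}+h\big).$$

Together with weak convergence, this shows that $\int_\Omega(u_{i,m}-u_i)\varphi\to0$ in $L^1(0,T)$.

Extend all functions by zero outside $\Omega$, and let $\psi_r$ be an even spatial mollifier of radius $r$. By dominated convergence, $\psi_r*(u_{i,m}-u_i)\to0$ in $L^1$ for each fixed $r$. The extensions of $g_m$ are bounded in $L^1(0,T;BV(\mathbb R^d))$, so $\|g_m-\psi_r*g_m\|_{L^1}\le Cr$. Letting $m\to\infty$ and then $r\to0$ proves (20).

### 5.2 Strong convergence and positivity

Assume (H). As in the solvent case [BDPS, ZJ], we first obtain compactness with a weight. By (9), we may take $g_m=\rho_{1,m}$ in (20). Summing over $i\in V_1$ gives $\rho_{1,m}\to\rho_1$ in $L^2$, and so $p_m\to p$ in $L^2$.

Next take $g_m=p_mu_{i,m}$. Since also $\iint p_mu_i(u_{i,m}-u_i)\to0$, we obtain

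$$\iint_{Q_T}p_m|u_m-u|^2\to0.$$

Where all components of $u_m$ exceed $\eta$, we have $p_m\ge\eta^2$. Proposition 6 therefore gives $u_m\to u$ in $L^2$. By boundedness, convergence holds in every $L^q$ with $q<\infty$, and we may assume that it holds a.e. Fatou's lemma and Proposition 6 then show that $u_i>0$ a.e. By (9) and (R1), the functions $s_i$, $s_iu_i$, $p$ and $y:=pu$ belong to $L^2H^1$.

### 5.3 The limit is a weak solution

Sobolev functions are approximately differentiable a.e. Since $p>0$ a.e., so is $u=y/p$, and $\nabla y=p\nabla u+u\nabla p$.

Let $a_{ij}>0$. By (8), along a subsequence $\mathcal RX_{ij}\rightharpoonup\mathcal X_{ij}$ in $L^2$. On each face,

$$p_Kp_LX_{ij}=y_{j,K}Dy_i-y_{i,K}Dy_j .$$

By (R1) and (R2), this passes to the limit:

$$p^2\mathcal X_{ij}=y_j\nabla y_i-y_i\nabla y_j=p^2(u_j\nabla u_i-u_i\nabla u_j).$$

Hence $u_j\nabla u_i-u_i\nabla u_j=\mathcal X_{ij}\in L^2$. By (6) and (7), $\tilde J_i=\sum_ja_{ij}\mathcal X_{ij}=J_i$. So (19) is the weak formulation (3).

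It remains to construct the cut-offs. The function $f_\delta$ of Section 4 is continuous on positive states, so $f_\delta(u_m)\to f_\delta(u)$ in $L^2$. Split $\mathcal RDf_\delta(u_m)$ into the part carried by the $\frac14$-jumps and the rest. By (17), the first part is bounded in $L^2$ and tends to zero in $L^1$. By (18) and (R1),

$$f_\delta(u)\in L^2H^1,\qquad\|\nabla f_\delta(u)\|^2_{L^2(Q_T)}\le C/\lambda_\delta.$$

Since $u$ is positive a.e., (14) shows that $f_\delta(u)\to0$ a.e. as $\delta\to0$. Thus $f_\delta(u)\to0$ in $L^2H^1$.

Define $\tilde f_\delta$ in the same way with $V_1$ in place of $V_2$, and put $\chi_\delta=(1-f_\delta(u))(1-\tilde f_\delta(u))$. Then $\chi_\delta\to1$ in $L^2H^1$. Where $\chi_\delta\ne0$ we have $p\ge a_0\delta/4$. Hence

$$\chi_\delta u=\frac{\chi_\delta\,y}{\max(p,a_0\delta/4)}\in L^2H^1 .$$

This proves (a).

### 5.4 Exponential decay

Let $(f)_\Omega$ denote the mean of $f$. We use the discrete Poincaré–Wirtinger inequality [BCF]:

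$$\|f-(f)_\Omega\|_{L^2}^2\le C(\Omega,c_*)\sum_\sigma\tau_\sigma|Df|^2.$$

The mean $(s_i)_\Omega$ is positive and conserved, and

$$(s_i)_\Omega\,u_i-(s_iu_i)_\Omega=\big(s_iu_i-(s_iu_i)_\Omega\big)-u_i\big(s_i-(s_i)_\Omega\big).$$

By (9), the right-hand side has squared $L^2$ norm at most $C\sum_\sigma\tau_\sigma P_\sigma$. Since $M_i$ is the best constant approximation of $u_i$ in $L^2$,

$$\|u^n-M\|_{L^2}^2\le C\sum_\sigma\tau_\sigma P_\sigma^n.$$

Let $\mathcal H^n=E(u^n)-E(M)=\int_\Omega\sum_iu_i^n\log(u_i^n/M_i)$. Strong convexity and $\log r\le r-1$ give

$$\tfrac12\|u^n-M\|_{L^2}^2\le\mathcal H^n\le\sum_iM_i^{-1}\|u_i^n-M_i\|^2_{L^2}.$$

By (5), $(1+\gamma\Delta t_n)\mathcal H^n\le\mathcal H^{n-1}$ for some $\gamma>0$ with the stated dependence. As $\mathcal H^0\le|\Omega|\log N$, (b) follows. ∎

## 6. Proof of Theorem 2

**The datum.** Take a shortest path in $Z$ between two species that interact. Its first three vertices give, after relabelling,

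$$a_{12}>0,\qquad a_{13}=a_{23}=0.$$

Choose a walk $k_0=3,k_1,\dots,k_Q$ in $Z$ that visits every vertex. Let $\Omega=(0,4Q+4)$, and let $S\subset(0,1)$ be compact, nowhere dense and of positive measure. With $\mathbf e_k$ the unit vectors of $\mathbb R^N$, set

$$u^{\rm in}(x)=x\mathbf e_1+(1-x)\mathbf e_2\ \text{ on }S,\qquad u^{\rm in}=\mathbf e_{k_q}\ \text{ on }(4q,4q+4)\setminus S.$$

Every species is present.

Call the points $x_q=4q+2$ *gates*, and call the intervals into which they divide $\Omega$ *rooms*. The *residents* of a room are the species initially present in it. They are $\{1,2,3\}$ in the first room, $\{k_{q-1},k_q\}$ in $(x_{q-1},x_q)$, and $\{k_Q\}$ in the last room. By construction:

$(*)$ The species $k_q$ is a resident of both rooms adjacent to $x_q$, and it interacts with no resident of either room.

**The meshes.** Let $h=2^{-m}$ with $m\ge3$, and let $h'=2^{-m'}h$, where $m'\ge1$ will be chosen below. On each side of each gate place successive cells of lengths $h,h/2,\dots,h'$. Fill the rest of $\Omega$ with cells of length $h'$. Take midpoints as centres, and let all time steps equal $h'$. These meshes are regular with $c_*=1/3$. The graded cells lie within distance $1/4$ of the gates.

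**The mass of non-residents tends to zero.** Let $\Pi^n$ be the total mass of non-residents, summed over all rooms. Then $\Pi^0=0$. At the gate $x_q=K|L$, put $k=k_q$ and

$$b_q^n=(1-u_{k,K}^n)+(1-u_{k,L}^n).$$

The flux of species $i$ through this gate changes $\Pi$ only if $i$ is a resident on exactly one side. By $(*)$, such a species has $i\ne k$ and $a_{ik}=0$. Now $\varepsilon$, $|Du|$ and all $\hat u_j$ with $j\ne k$ are at most $Cb_q^n$. So $|G_i|\le C(b_q^n)^2$, and

$$\Pi^n\le Ch^{-1}\sum_{l\le n}\Delta t\sum_q(b_q^l)^2.\tag{21}$$

Choose a smooth $\varphi\ge0$, independent of the mesh, supported in $[x_q-1,x_q+1]$ and equal to $1$ on $[x_q-\frac12,x_q+\frac12]$. Since $u_k^{\rm in}=1$ on the support of $\varphi$, (2) gives

$$hb_q^n\le\sum_Km_K(1-u_{k,K}^n)\varphi(x_K)=\sum_{l\le n}\Delta t\sum_\sigma\tau_\sigma G_k^lD\varphi .$$

Here $|\tau_\sigma D\varphi|\le C$. The faces with $D\varphi\ne0$ separate cells of length $h'$ lying in the two rooms adjacent to $x_q$, and there are at most $C/h'$ of them. By Lemma 4,

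$$|G_k|\le CP^{2/3}+C\sum_{j:\,a_{kj}>0}(\bar u_jP)^{1/2}.$$

By $(*)$, every $j$ in this sum is a non-resident of both rooms. Hölder's inequality and $\langle P\rangle\le C$ therefore give

$$hb_q^n\le C(h')^{1/3}+C\Big(\sum_{l\le n}\Delta t\,\Pi^l\Big)^{1/2}.$$

Inserting this into (21) yields

$$\Pi^n\le Ch^{-3}\Big((h')^{2/3}+\sum_{l\le n}\Delta t\,\Pi^l\Big).$$

For fixed $h$ and small $h'$, the discrete Gronwall lemma gives $\max_n\Pi^n\le C_h(h')^{2/3}$. We choose $m'$ so large that $\max_n\Pi^n\le h$.

**The limit is stationary.** Let $m\to\infty$, and take subsequential limits $u$ and $\tilde J_i$ as in §5.1. In each room, the non-resident components of $u$ vanish.

By (6)–(8), $\tilde J_i=\sum_ja_{ij}\mathcal Y_{ij}$, where $\mathcal Y_{ij}$ is a weak $L^2$ limit of $\mathcal RY_{ij}$ for $a_{ij}>0$. For open intervals $I'\Subset I$ and large $m$, (8) gives

$$\|\mathcal RY_{ij}\|_{L^1((0,T)\times I')}\le C\Big(\int_0^T\!\!\int_Iu_{j,m}\Big)^{1/2}.$$

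So $\mathcal Y_{ij}=-\mathcal Y_{ji}$ vanishes on $(0,T)\times I$ whenever $u_i$ or $u_j$ does.

The only interacting residents of a common room are species $1$ and $2$ in the first room. Hence $\tilde J_i=0$ for $i\ge3$, and (19) gives $u_i=u_i^{\rm in}$ for these $i$. In particular $u_3=1$ on $(0,2)\setminus S$. It follows that $\tilde J_1=0$ outside $(0,T)\times S$.

By (19), for a.e. $t$ the function $x\mapsto\int_0^t\tilde J_1(t',x)\,dt'$ has weak derivative $u_1(t)-u_1^{\rm in}$, so it is Lipschitz. It vanishes on the dense open set $\Omega\setminus S$, hence everywhere. Thus $u(t)=u^{\rm in}$. Since the limit is unique, the whole sequence converges weakly.

By (5) and Jensen's inequality, $E(u_m(t))\le E(u^{\rm in})$. The functional $E-\frac12\|\cdot\|_{L^2}^2$ is convex, so its time integral is weakly lower semicontinuous. Therefore $\limsup\|u_m\|_{L^2(Q_T)}\le\|u\|_{L^2(Q_T)}$, and the convergence is strong.

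**The limit is not a solution.** The approximate derivative of $u^{\rm in}$ is $\mathbf e_1-\mathbf e_2$ a.e. on $S$, and zero a.e. elsewhere. So the flux in (1) is $J_1=a_{12}\mathbf 1_S$. Take $\varphi=\psi(t)x$ on $\Omega$, with $\int_0^T\psi\ne0$. The left-hand side of (3) is zero, whereas the right-hand side is $a_{12}|S|\int_0^T\psi\ne0$. ∎

## 7. Proof of Theorem 3

Constants may now depend on $v$. Put $v_K^n=v(t_n,x_K)$, $e=u-v$ and $r_i=u_i/v_i$. Define

$$\mathcal E^n=\sum_Km_K\sum_iu^n_{i,K}\log r^n_{i,K}.$$

As in §5.4, $\frac12\|e^n\|_{L^2}^2\le\mathcal E^n\le\mu^{-1}\|e^n\|_{L^2}^2$. In particular $\mathcal E^0\le Ch^2$.

**Consistency.** Let $F_i=\tau_\sigma^{-1}\int_\sigma J_i(v)(t_n)\cdot n_\sigma$. Integrating (1) over $K$ gives

$$m_K(v_K^n-v_K^{n-1})=\Delta t_n\sum_{\sigma=K|L}\tau_\sigma F+\Delta t_n\,m_K\,O(h+\Delta t).\tag{22}$$

For $x\in\sigma$ we have $Dv=d_\sigma(\nabla v(x)\cdot n_\sigma+O(h))$ and $\hat v_j=v_j(x)+O(h)$. Hence

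$$\sum_iF_i=0,\qquad|F|\le Cd_\sigma,\qquad|F-G(v_K,v_L)|\le Chd_\sigma.\tag{23}$$

**Relative entropy.** The function $(a,b)\mapsto a\log(a/b)$ is jointly convex, and both $u$ and $v$ take values in $\mathcal A$. With $\mathbf 1=(1,\dots,1)$, this gives

$$\mathcal E^n-\mathcal E^{n-1}\le\sum_Km_K\Big((u_K^n-u_K^{n-1})\cdot\log r_K^n-(v_K^n-v_K^{n-1})\cdot(r_K^n-\mathbf 1)\Big).$$

The entropy production does not control $Dr$, so we truncate before using (22). Choose $\phi\in C_c^\infty((0,\infty)^N;\mathbb R^N)$ with $\phi(r)=\log r$ on $[\frac12,\frac32]^N$. Since $r$ is bounded,

$$|\phi(r)|\le C|e|,\qquad|r-\mathbf 1-\phi(r)|\le C|e|^2.$$

Using $|v^n-v^{n-1}|\le C\Delta t_n$, (2) and (22), we obtain

$$\frac{\mathcal E^n-\mathcal E^{n-1}}{\Delta t_n}\le-\sum_\sigma\tau_\sigma B_\sigma+C\|e^n\|_{L^2}^2+C(h+\Delta t)^2,\tag{24}$$

where $B=G(u_K,u_L)\cdot D\log r-F\cdot D\phi(r)$. We claim that

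$$B\ge-Cd_\sigma^2\big(|e_K|^2+|e_L|^2+h^2\big).\tag{25}$$

**Case 1: $\max(|e_K|,|e_L|)>\mu/2$.** If $D\phi(r)\ne0$, then in one of the two cells, say $K$, all components of $u$ are at least $c$. By (8),

$$\Big|\frac{u_{i,L}}{u_{i,K}}-\frac{u_{j,L}}{u_{j,K}}\Big|=\frac{|X_{ij}|}{u_{i,K}u_{j,K}}\le C\sqrt P\qquad\text{if }a_{ij}>0.$$

As the interaction graph is connected, this bound extends to all pairs $i,j$. The average of the ratios $u_{j,L}/u_{j,K}$ with weights $u_{j,K}$ equals $1$. Hence $|Du|\le C\sqrt P$.

So in all cases $|D\phi(r)|\le C(\sqrt P+d_\sigma)$. By (4), (7) and (23),

$$B\ge P-Cd_\sigma\sqrt P-Cd_\sigma^2\ge-Cd_\sigma^2,$$

which implies (25) in this case.

**Case 2: $|e_K|,|e_L|\le\mu/2$.** Then $\phi(r)=\log r$ in both cells. Since $\sum_jY_{ij}=(1-\varepsilon)Du_i$, we can write

$$G_i=\sum_j\omega_{ij}\,D\log\frac{u_i}{u_j},\qquad\omega_{ij}=\Big(a_{ij}+\frac{a^\star\varepsilon}{1-\varepsilon}\Big)\hat u_i\hat u_j.$$

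On pairs of states with all components at least $\mu/2$, the symmetric weights $\omega_{ij}$ are Lipschitz and satisfy $\omega_{ij}\ge a_{ij}\mu^2/4$. Put $\xi=D\log r$. By (23),

$$G_i(u_K,u_L)-F_i=\sum_j\omega_{ij}(u_K,u_L)(\xi_i-\xi_j)+b_i,$$

where $\sum_ib_i=0$ and $|b|\le Cd_\sigma(|e_K|+|e_L|+h)$. Let $\operatorname{osc}\xi=\max_i\xi_i-\min_i\xi_i$. Connectivity gives

$$B\ge c(\operatorname{osc}\xi)^2-C|b|\operatorname{osc}\xi\ge-C|b|^2.$$

This proves (25).

**Conclusion.** Mesh regularity gives $\sum_\sigma m_\sigma d_\sigma(|e_K|^2+|e_L|^2)\le(d/c_*)\|e\|_{L^2}^2$. Thus (24) and (25) yield

$$\mathcal E^n-\mathcal E^{n-1}\le C\Delta t_n\big(\mathcal E^n+(h+\Delta t)^2\big).$$

If $C\Delta t\le1/2$, the discrete Gronwall lemma gives $\mathcal E^n\le C(h+\Delta t)^2$. Finally $|v(t_n,x)-v_K^n|\le Ch$ for $x\in K$, and the theorem follows. ∎
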